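\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dens}{\mathrm{Dens}}
\newcommand{\Met}{\mathsf G}
\newcommand{\FS}{\mathsf{FS}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}

\title{The K\"ahler property of the Madelung transform from a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
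Khesin, Misio\l ek and Modin proved that the Madelung transform identifies the
cotangent bundle of the space of probability densities, with its
Sasaki--Fisher--Rao metric, with an open subset of the projective space of wave
functions, with its Fubini--Study metric, as K\"ahler manifolds. We give a short
proof. A change of the reference volume moves any point to the constant density
with zero phase. There the differential of the transform is, up to a factor
$1/2$, the usual identification of $\RR^2$ with $\CC$, and the principal argument
gives a local inverse. The proof covers the Sobolev and Fr\'echet settings
together, and the manifold need not be simply connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The substitution $\psi=\sqrt\rho\,\ee^{\ii\theta/2}$ goes back to a 1927 paper of
Madelung~\cite{Ma}, where it turns the Schr\"odinger equation into equations for a
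fluid with density $\rho$ and velocity potential $\theta$. Khesin, Misio\l ek and
Modin showed that it also matches the geometries of the two phase spaces. Their
result, announced in \cite{KMM18} and proved in \cite{KMM19}, is the following
(Theorem~\ref{thm:main} below gives the precise form).

\medskip
\noindent\textbf{Main Theorem.}
\emph{Let $M$ be a compact connected oriented $n$-manifold and let
$n/2<s\le\infty$. The Madelung transform maps $T^*\Dens^s(M)$ diffeomorphically
onto an open subset of $\PP H^s(M,\CC)$. It is holomorphic, and it pulls back the
Fubini--Study metric and symplectic form to the Sasaki--Fisher--Rao metric and to
one quarter of the canonical symplectic form.}
\medskip

The purpose of this note is to show that the theorem only has to be checked at
$\rho=1$, $\theta=0$. Densities and wave functions are recorded relative to a
reference volume $\mu$, and nothing prevents us from taking $\rho_0\mu$ as the
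reference and measuring phases from $\theta_0$. This makes any given point
$(\rho_0,\theta_0)$ the origin. At the origin
\[
\sqrt{1+ta}\;\ee^{\ii tb/2}=1+\tfrac t2(a+\ii b)+O(t^2),
\]
so the K\"ahler property is the statement that $(a,b)\mapsto a+\ii b$ identifies
the Euclidean plane with $\CC$.

The proof in \cite{KMM19} differentiates the transform at a general point and
computes the pullbacks of the symplectic form and of the metric, separately in
Sections~2 and~3 and together in Appendix~B. A pullback formula for the
Fubini--Study tensor in polar variables appears earlier in Facchi et
al.~\cite{FKMMSV}. Related results are due to von Renesse~\cite{Re} for the
symplectic structure, Molitor~\cite{Mo} for finite sample spaces,
Lenells~\cite{Le} for the circle, and Reginatto and Hall~\cite{RH} for K\"ahler
extensions of the Fisher metric. Recently Khesin and Modin~\cite{KM26} treated
manifolds that are not simply connected, as well as wave functions with zeros,
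using Fusca's momentum map~\cite{Fu}, Moser's lemma and coadjoint orbits.

The pullback computations are not long, but the change of reference volume makes
them unnecessary. The same step also settles the global part of the theorem.
Injectivity, openness of the image and smoothness of the inverse become
statements about the constant wave function $1$ and its neighbours, where there
is no branch of the argument to choose. We use no diffeomorphisms of $M$, no
momentum map and no inverse function theorem. The analytic input is the same as
in \cite{KMM19}: products of $H^s$ functions, and their compositions with a
fixed smooth function, are smooth operations (see Appendix~\ref{app}). The change
of reference volume is itself a familiar device, see Remark~\ref{rem:credit}. Our
contribution is only to use it as the proof.

\section{Madelung transform under a change of reference volume}

In this section we recall the definitions of \cite{KMM19}, keeping track of the
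reference volume, and then show that it can be changed freely. Throughout, $M$
and $s$ are as in the Main Theorem, and $H^\infty$ means $C^\infty$ with its
Fr\'echet topology. A \emph{reference volume} $\mu$ is a positive $H^s$ multiple
of a smooth volume form, with $\int_M\mu=1$. The topological vector spaces
$H^s(M)$ and $H^s(M,\CC)$ of real and complex functions do not depend on $\mu$.

\subsection{Densities and wave functions}

\begin{definition}
The space of densities and its (regular) cotangent bundle are
\begin{align*}
\Dens^s_\mu(M)&=\Big\{\rho\in H^s(M)\;\Big|\;\rho>0,\ \int_M\rho\,\mu=1\Big\},\\
T^*\Dens^s_\mu(M)&=\Dens^s_\mu(M)\times H^s(M)/\RR .
\end{align*}
We record a tangent vector $(\dot\rho,[\dot\theta])$ at $(\rho,[\theta])$ by the
functions $a=\dot\rho/\rho$ and $b=\dot\theta$, subject to
\begin{equation}\label{eq:tangent}
\int_M a\,\rho\mu=\int_M b\,\rho\mu=0 .
\end{equation}
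The second condition fixes the additive constant in $\dot\theta$. The
\emph{Sasaki--Fisher--Rao metric}, the \emph{canonical symplectic form} and the
associated almost complex structure are
\begin{equation}\label{eq:structures}
\begin{gathered}
\Met=\frac14\int_M(a_1a_2+b_1b_2)\,\rho\mu,\qquad
\Omega=\int_M(b_1a_2-b_2a_1)\,\rho\mu,\\
J(a,b)=(-b,a).
\end{gathered}
\end{equation}
\end{definition}

\begin{definition}
The space $\PP H^s(M,\CC)$ of complex lines $[\psi]$ in $H^s(M,\CC)$ is a complex
manifold, with an affine chart $\{\ell=1\}$ for each nonzero continuous linear
functional $\ell$. If $\|\psi\|_{L^2(\mu)}=1$, the tangent vectors at $[\psi]$
are represented by the functions $\dot\psi\in H^s(M,\CC)$ orthogonal to $\psi$ in
$L^2(\mu)$. On these representatives the \emph{Fubini--Study Hermitian form} is
\[
\FS(\dot\psi_1,\dot\psi_2)=\int_M\dot\psi_1\overline{\dot\psi_2}\,\mu .
\]
Its real and imaginary parts are the Fubini--Study metric and symplectic form.
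\end{definition}

\begin{definition}
The \emph{Madelung transform} is
\[
\Phi_\mu\colon T^*\Dens^s_\mu(M)\to\PP H^s(M,\CC),\qquad
(\rho,[\theta])\mapsto\big[\sqrt\rho\,\ee^{\ii\theta/2}\big].
\]
\end{definition}

Adding a constant to $\theta$ does not change this line, so $\Phi_\mu$ is well
defined. It is smooth because composition with a smooth function is. We drop the
index $\mu$ when only one reference volume is involved.

\subsection{Moving a point to the origin}

We call $o=(1,[0])$ the \emph{origin}. Its image is the line $[1]$ of constant
functions.

\begin{lemma}\label{lem:move}
Given $p=(\rho_0,[\theta_0])\in T^*\Dens^s_\mu(M)$, put $\nu=\rho_0\mu$ and
$\psi_0=\sqrt{\rho_0}\,\ee^{\ii\theta_0/2}$. The maps
\[
R(\rho,[\theta])=(\rho/\rho_0,[\theta-\theta_0]),\qquad S[\psi]=[\psi/\psi_0]
\]
are a diffeomorphism $T^*\Dens^s_\mu(M)\to T^*\Dens^s_\nu(M)$ and a
biholomorphism of $\PP H^s(M,\CC)$. They take the structures $\Met,\Omega,J$ and
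$\FS$ defined by $\mu$ to those defined by $\nu$, and
\[
R(p)=o,\qquad \Phi_\nu\circ R=S\circ\Phi_\mu .
\]
\end{lemma}

\begin{proof}
The map $R$ and its inverse are continuous and affine. It leaves $\rho\mu$,
$\dot\rho/\rho$ and $\dot\theta$ unchanged, and \eqref{eq:tangent} and
\eqref{eq:structures} involve nothing else. Division by $\psi_0$ is a complex
linear automorphism of $H^s(M,\CC)$, and it takes the $L^2(\mu)$ product to the
$L^2(\nu)$ product since $\nu=|\psi_0|^2\mu$. Finally,
$\sqrt{\rho/\rho_0}\,\ee^{\ii(\theta-\theta_0)/2}
=\sqrt\rho\,\ee^{\ii\theta/2}/\psi_0$.
\end{proof}

\begin{remark}\label{rem:credit}
The lemma expresses the fact that $\rho\mu$ is a volume form and $\psi\sqrt\mu$
is a half-density. This point of view is taken in \cite{Fu},
\cite[Section~4]{KMM19} and \cite{KM26}, and the last two papers note that their
constructions with half-densities do not depend on $\mu$. Centering coordinates
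at an arbitrary density is the basis of the charts of Pistone and
Sempi~\cite{PS}. For the isometry given by multiplication by $\sqrt{\rho_0}$, see
\cite[Section~4.3]{Pi}.
\end{remark}

\section{Madelung transform as a K\"ahler map}

\subsection{K\"ahler properties}

We can now prove the Main Theorem.

\begin{theorem}[cf.\ \cite{KMM19}]\label{thm:main}
For every reference volume, $\Phi$ is a diffeomorphism from $T^*\Dens^s(M)$ onto
an open subset of $\PP H^s(M,\CC)$, and
\begin{equation}\label{eq:kahler}
\Phi^*\FS=\Met+\frac{\ii}{4}\,\Omega,\qquad T\Phi\circ J=\ii\,T\Phi .
\end{equation}
\end{theorem}

\begin{proof}
We show that, for every reference volume and every point $p$,
(i)~the identities \eqref{eq:kahler} hold at $p$,
(ii)~$p$ is the only preimage of $\Phi(p)$, and
(iii)~$\Phi$ has a smooth right inverse on an open neighbourhood of $\Phi(p)$.
This suffices: $\Phi$ is injective by (ii), and then by (iii) its image is open
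and its inverse is smooth. By Lemma~\ref{lem:move} we may assume that $p=o$.

\smallskip
(i) The curve $\sqrt{1+ta}\,\ee^{\ii tb/2}$ has velocity $\frac12(a+\ii b)$ at
$t=0$, and this function is orthogonal to $1$ by \eqref{eq:tangent}. Hence
\[
T_o\Phi(a,b)=\tfrac12(a+\ii b).
\]
Under $(a,b)\mapsto a+\ii b$ the rotation $J$ becomes multiplication by $\ii$,
and the two integrands in \eqref{eq:structures} are the real and imaginary parts
of $(a_1+\ii b_1)\overline{(a_2+\ii b_2)}$. This is \eqref{eq:kahler} at $o$.

\smallskip
(ii) Suppose that $\sqrt\rho\,\ee^{\ii\theta/2}$ is constant. Then $\rho=1$, and
the continuous function $\theta$ takes its values in one coset of $4\pi\ZZ$.
Since $M$ is connected, $[\theta]=[0]$.

\smallskip
(iii) In the affine chart $\int_M\phi\,\mu=1$, the condition $\Re\phi>0$ defines
an open neighbourhood of $[1]$. The principal argument $\Arg$ is smooth on the
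right half-plane, so on this neighbourhood
\[
[\phi]\mapsto\Big(|\phi|^2/\|\phi\|^2_{L^2(\mu)},\ [2\Arg\phi]\Big)
\]
is a smooth right inverse of $\Phi$.
\end{proof}

Pulling back the affine charts by $\Phi$ gives a holomorphic atlas that induces
$J$. We therefore also obtain the following.

\begin{corollary}[cf.\ \cite{KMM19}]
The structure $J$ is integrable, and $(\Met,\frac14\Omega,J)$ is a K\"ahler
structure on $T^*\Dens^s(M)$.
\end{corollary}

\begin{remark}
The forms $\Met$ and $\Omega$ are those of Sections~2 and~3 of \cite{KMM19}. Our
$J(\dot\rho,\dot\theta)=(-\rho\dot\theta,\dot\rho/\rho)$ has the sign used in
Appendix~B of that paper. The formula in its Section~3 is $-J$, which corresponds
to multiplication of wave functions by $-\ii$.
\end{remark}

\subsection{The image of the transform}

The proof of the Main Theorem is complete. We add a description of the open set
that appears in it. Let $\PP H^s(M,\CC\setminus\{0\})$ be the set of lines
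spanned by nowhere vanishing functions. For smooth functions its components were
described by Khesin and Modin.

\begin{proposition}[cf.\ {\cite[Section~2]{KM26}}]\label{prop:image}
The image of $\Phi$ is the connected component of $[1]$ in
$\PP H^s(M,\CC\setminus\{0\})$. Every component is isomorphic to $T^*\Dens^s(M)$
as a K\"ahler manifold, and there is only one component if and only if
$H^1(M,\ZZ)=0$.
\end{proposition}

\begin{proof}
Pointwise multiplication makes $\PP H^s(M,\CC\setminus\{0\})$ a topological
group. The image of $\Phi$ is the subgroup $\{[\ee^w]\mid w\in H^s(M,\CC)\}$. It
is connected, and it is open by Theorem~\ref{thm:main}, so its cosets are the
components. Since $[\,|\phi|\,]$ lies in the image, the coset of $[\phi]$ is
obtained from the image by multiplication by $\phi/|\phi|$. This operator is
unitary, so it preserves $\FS$.

If $\phi\in H^s(M,\CC\setminus\{0\})$ has a continuous logarithm $w$, then $w$ is
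of class $H^s$. Indeed, $w=w_0+\Log(\ee^{-w_0}\phi)$ for any smooth $w_0$ with
$|w-w_0|<1$, where $\Log$ is the principal branch. Thus $[\phi]$ lies in the
image exactly when $\phi\colon M\to\CC\setminus\{0\}$ is null-homotopic. Homotopy
classes of maps $M\to\CC\setminus\{0\}$ are in bijection with $H^1(M,\ZZ)$
\cite[Theorem~4.57]{Ha}, and each class contains a smooth map.
\end{proof}

\subsection{Example: wave functions on the circle}

On $M=\RR/2\pi\ZZ$ the function $\ee^{\ii x}$ has no zeros and no continuous
logarithm, so $[\ee^{\ii x}]$ is not in the image of $\Phi$. The surjectivity
onto $\PP H^s(M,\CC\setminus\{0\})$ asserted in \cite[Section~2]{KMM19} therefore
needs the hypothesis $H^1(M,\ZZ)=0$, and under that hypothesis it follows from
Proposition~\ref{prop:image}. The later accounts \cite{KMM21,KM26} quote that
result for simply connected $M$. The Main Theorem speaks only of an open subset
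and needs no such hypothesis.

\appendix
\section{Smoothness of pointwise operations}\label{app}

For $n/2<s<\infty$ we rely on the following standard facts, see
\cite[Chapter~13]{Ta} and \cite[Chapters~4 and~5]{RS}. The space $H^s(M)$ embeds
continuously in $C^0(M)$, and multiplication is continuous on it. For
$F\in C^\infty(\RR^k)$, the operator $f\mapsto F\circ f$ takes bounded subsets of
$H^s(M,\RR^k)$ to bounded subsets of $H^s(M)$.

In the text they are used in this form: \emph{if $F$ is smooth on an open set
$V\subset\RR^k$, then $\{f\in H^s(M,\RR^k)\mid f(M)\subset V\}$ is open, and on
this set $f\mapsto F\circ f$ is a smooth map to $H^s(M)$ with derivative
$h\mapsto(F'\circ f)\,h$.} We recall the usual deduction.

Openness follows from the embedding in $C^0(M)$ and the compactness of $M$. Near
a given $f$, a cutoff lets us assume that $V=\RR^k$. By Taylor's formula,
\[
F(y+z)=F(y)+F'(y)z+\sum_{j,l}Q_{jl}(y,z)\,z_jz_l
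\]
with smooth $Q_{jl}$. For $y=f$ and $z=h$ the last sum is $O(\|h\|_{H^s}^2)$ in
$H^s$ as $h\to0$. This gives the derivative, and induction applied to the partial
derivatives of $F$ gives smoothness. The formulas for the derivatives do not
depend on $s$, so the statement also holds in $C^\infty(M)=\bigcap_sH^s(M)$.

\begin{thebibliography}{99}

\bibitem{FKMMSV}
P.~Facchi, R.~Kulkarni, V.~I.~Man'ko, G.~Marmo, E.~C.~G.~Sudarshan and
F.~Ventriglia, \emph{Classical and quantum Fisher information in the geometrical
formulation of quantum mechanics}, Phys. Lett. A \textbf{374} (2010), 4801--4803.

\bibitem{Fu}
D.~Fusca, \emph{The Madelung transform as a momentum map}, J. Geom. Mech.
\textbf{9} (2017), 157--165.

\bibitem{Ha}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KMM18}
B.~Khesin, G.~Misio\l ek and K.~Modin, \emph{Geometric hydrodynamics via Madelung
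transform}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 6165--6170.

\bibitem{KMM19}
B.~Khesin, G.~Misio\l ek and K.~Modin, \emph{Geometry of the Madelung transform},
Arch. Ration. Mech. Anal. \textbf{234} (2019), 549--573. References to sections
are to arXiv:1807.07172.

\bibitem{KMM21}
B.~Khesin, G.~Misio\l ek and K.~Modin, \emph{Geometric hydrodynamics and
infinite-dimensional Newton's equations}, Bull. Amer. Math. Soc. \textbf{58}
(2021), 377--442.

\bibitem{KM26}
B.~Khesin and K.~Modin, \emph{Madelung hydrodynamics and Poisson geometry of wave
functions}, arXiv:2607.01024 (2026).

\bibitem{Le}
J.~Lenells, \emph{Spheres, K\"ahler geometry and the Hunter--Saxton system},
Proc. R. Soc. A \textbf{469} (2013), 20120726.

\bibitem{Ma}
E.~Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys.
\textbf{40} (1927), 322--326.

\bibitem{Mo}
M.~Molitor, \emph{Remarks on the statistical origin of the geometrical
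formulation of quantum mechanics}, arXiv:1202.1087 (2012).

\bibitem{Pi}
G.~Pistone, \emph{Nonparametric information geometry}, arXiv:1306.0480 (2013).

\bibitem{PS}
G.~Pistone and C.~Sempi, \emph{An infinite-dimensional geometric structure on the
space of all the probability measures equivalent to a given one}, Ann. Statist.
\textbf{23} (1995), 1543--1561.

\bibitem{RH}
M.~Reginatto and M.~J.~W.~Hall, \emph{Quantum theory from the geometry of
evolving probabilities}, arXiv:1108.5601 (2011).

\bibitem{Re}
M.-K.~von Renesse, \emph{An optimal transport view of Schr\"odinger's equation},
Canad. Math. Bull. \textbf{55} (2012), 858--869.

\bibitem{RS}
T.~Runst and W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij
Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{Ta}
M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations},
2nd ed., Springer, 2011.

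\end{thebibliography}

\end{document}
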